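\documentclass[a4paper]{article}

\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{An Elementary Proof of the Orbit Theorem for Flipping Edge-Labelled Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that the edges of a triangulation of $n$ points in the plane carry distinct labels, and that each flip passes the label of the old diagonal to the new one. The \emph{Orbit Theorem} of Lubiw, Mas\'arov\'a and Wagner says that all labels can be brought to prescribed destinations together whenever each of them can be brought there on its own. It also says that $O(n^7)$ flips suffice and that they can be found in polynomial time. The original proof rests on the topology of a high-dimensional cell complex.

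We give a short, self-contained proof of the whole theorem, and lower the bound to $O(n^4)$ flips. The proof is an induction over the edges, ordered by their right endpoints. Its main geometric step is to enlarge an empty convex quadrilateral to an empty convex pentagon.
\end{abstract}

\section{Introduction}

When two adjacent triangles of a triangulation form a convex quadrilateral, we may exchange their common edge for the other diagonal. This operation is called a \emph{flip}. By a classical theorem of Lawson~\cite{Lawson}, flips connect all the triangulations of a planar point set.

Bose, Lubiw, Pathak and Verdonschot~\cite{BLPV} asked what becomes of this theorem when edges can be told apart. Fix a set $P$ of $n$ points, no three on a line. In a \emph{labelled triangulation} of $P$ the $m$ edges carry the labels $1,\dots,m$, one each, and the edge created by a flip inherits the label of the edge it replaces.

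A label cannot travel just anywhere. Eppstein's \emph{quadrilateral graph}~\cite{Eppstein} has the segments spanned by $P$ as its vertices, two of them being adjacent when they are the diagonals of an empty convex quadrilateral. Its connected components are the \emph{orbits}. Under flips, each label follows a walk in this graph and so stays in its orbit. (Conversely, a single label can be moved anywhere in its orbit~\cite{BLPV}.) Bose et al.\ conjectured that there is no other obstruction. Lubiw, Mas\'arov\'a and Wagner~\cite{LMW} proved this, establishing the following theorem with $O(n^7)$ in place of $O(n^4)$.

\begin{theorem}[Orbit Theorem]
\label{thm:orbit}
A labelled triangulation $\mathcal T_1$ of $P$ can be flipped to a labelled triangulation $\mathcal T_2$ of $P$ if and only if each label lies in the same orbit in $\mathcal T_1$ as in $\mathcal T_2$. In polynomial time one can decide whether this holds and, if it does, find $O(n^4)$ flips that turn $\mathcal T_1$ into $\mathcal T_2$.
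\end{theorem}

As in the earlier work, labels will be exchanged inside empty convex pentagons. Number the vertices of such a pentagon $1,\dots,5$ in cyclic order, and suppose that a triangulation contains its sides and the diagonals $13$ and $14$. The five flips
\begin{equation}
\label{eq:pentagon}
13\to 24,\qquad 14\to 25,\qquad 24\to 35,\qquad 25\to 13,\qquad 35\to 14
\end{equation}
restore the triangulation, with the labels of $13$ and $14$ exchanged~\cite{BLPV}. The difficulty is to show that there are enough pentagons to do all the work.

We do this in one fixed triangulation $D$, the one obtained by inserting the points from left to right. Our key result is the following.

\begin{theorem}[Swap Graph Theorem]
\label{thm:swapgraph}
There is a graph $H$, whose vertices are the edges of $D$, with these properties:
\begin{enumerate}
\item[(a)] If $g$ and $g'$ are adjacent in $H$, then some sequence of $O(n^2)$ flips leads from $D$ back to $D$, exchanges the labels of $g$ and $g'$, and returns every other label to its place.
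\item[(b)] Edges of $D$ that lie in the same orbit lie in the same component of $H$.
\end{enumerate}
The graph $H$ and the sequences in (a) can be computed in polynomial time.
\end{theorem}

The idea is to push a label to the left by flips until it reaches $D$. The label may have several moves to choose from, but we show that any two of these choices are linked by a chain of pentagons. It follows by induction that the component of $H$ in which the label arrives does not depend on the choices. This component is then an invariant of the orbit.

We present the argument from the top down. Section~\ref{sec:orbit} derives the Orbit Theorem from the Swap Graph Theorem, and Section~\ref{sec:swapgraph} proves the latter. These sections use two geometric lemmas, which are proved in Section~\ref{sec:geometry}.

\subsection{Background}

Bose et al.~\cite{BLPV} proved their conjecture for convex and spiral polygons, and found a polygon for which $\Omega(n^3)$ flips are needed. Pilz~\cite{Pilz} showed that finding a shortest flip sequence between labelled triangulations of a point set is APX-hard.

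As far as we know, the only previous proof of the Orbit Theorem is that of~\cite{LMW}. It shows that the non-crossing sets of edges form a shellable ball, a step for which a theorem of Orden and Santos~\cite{OS} can be substituted. It then passes to the dual cell complex, identifies the $2$-cells, and uses simple connectivity to decompose closed walks in the flip graph. A separate argument, in a graph on pairs of edges, gives the algorithm and the bound. We need none of these steps, nor any result on Delaunay or constrained triangulations. Our induction runs over single edges, and the bound and the algorithm come from the same construction as the characterization.

Several ingredients are borrowed. The plan of flipping to a canonical triangulation and sorting the labels there appears in~\cite{BLPV}. From~\cite{LMW} we take the \emph{elementary swap} (flip two labels into a pentagon, exchange them, and undo the first flips) and the idea of recording such swaps in a graph.

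The argument closest to ours is due to Eppstein~\cite{Eppstein}, who treated point sets with no empty convex pentagon. He directed the quadrilateral graph by Delaunay flips and showed that each vertex then has at most one out-neighbour, since otherwise a quadrilateral could be enlarged to a pentagon. Our Lemma~\ref{lem:chain} is a counterpart of this for arbitrary point sets in general position, with the left-to-right order replacing the Delaunay criterion. The induction that uses it follows the pattern of Newman's diamond lemma~\cite{Newman}. Lemma~\ref{lem:descend} is a known form of Lawson's theorem (compare~\cite[Chap.~3]{DO}), which we prove for completeness.

\subsection{Preliminaries and Definitions}

An \emph{edge} is a segment joining two points of $P$, and two edges \emph{cross} if their relative interiors meet. A \emph{triangulation} is a maximal non-crossing set of edges. A polygon with vertices in $P$ is \emph{empty} if no point of $P$ lies inside it. We use the standard facts that all triangulations have the same number $m<3n$ of edges, and that each divides the convex hull of $P$ into empty triangles.

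Rotate the plane so that the points have distinct $x$-coordinates, and number them $1,\dots,n$ from left to right. The \emph{rank} of an edge is the number of its right endpoint. Crossing edges have no common endpoint, so their ranks differ.

If $e$ and $f$ are the diagonals of an empty convex quadrilateral and $f$ has the smaller rank, we call $f$ a \emph{successor} of $e$. Thus, of any two neighbours in the quadrilateral graph, one is a successor of the other. A flip is \emph{descending} if it replaces an edge by a successor. Let
\[
D=\{\,e : e \text{ is not crossed by any edge of smaller rank}\,\}.
\]
Clearly $D$ is non-crossing, and no edge of $D$ has a successor.

Finally, two edges are \emph{partners} if they are non-crossing diagonals of an empty convex pentagon.

\section{Proof of the Orbit Theorem}
\label{sec:orbit}

Here we assume the Swap Graph Theorem and the first of our two geometric lemmas.

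\begin{lemma}
\label{lem:descend}
The set $D$ is a triangulation. Starting from any triangulation and making descending flips for as long as possible, we reach $D$ after at most $3n^2$ flips.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
The condition is necessary because flips keep each label in its orbit. Use Lemma~\ref{lem:descend} to flip $\mathcal T_1$ and $\mathcal T_2$ to labellings $\ell_1$ and $\ell_2$ of $D$, and test whether each label lies in the same component of $H$ under $\ell_1$ as under $\ell_2$. If the orbit condition holds, the test succeeds by Theorem~\ref{thm:swapgraph}(b). It remains to find a flip sequence whenever the test succeeds; this will also show that the test decides the orbit condition.

We turn $\ell_1$ into $\ell_2$ by the usual method for sorting tokens on a tree (see, e.g.,~\cite{tokens}). Take a spanning tree of each component of $H$. Choose a leaf or isolated vertex $g$ of this forest, and bring the label $\ell_2(g)$ to $g$ by exchanges along a path in its tree. Then delete $g$ from the forest and repeat. Every remaining label stays in the same tree as its destination, so we arrive at $\ell_2$ after at most $m^2$ exchanges. By Theorem~\ref{thm:swapgraph}(a), each exchange costs $O(n^2)$ flips. To finish, reverse the flips that took $\mathcal T_2$ to $D$. We have used $O(n^4)$ flips, all found in polynomial time.
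\end{proof}

\section{Proof of the Swap Graph Theorem}
\label{sec:swapgraph}

The second geometric lemma compares the different ways in which an edge can descend.

\begin{lemma}
\label{lem:chain}
Any two successors of an edge $e$ are joined by a sequence of successors of $e$ in which consecutive members are partners.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:swapgraph}]
For each pair of partners $f,f'$, choose an empty convex pentagon having them as diagonals, and extend its sides, together with $f$ and $f'$, to a triangulation $T$. By Lemma~\ref{lem:descend}, a sequence $\sigma$ of descending flips takes $T$ to $D$. It carries the labels of $f$ and $f'$ to two edges $g$ and $g'$ of $D$. Make $g$ and $g'$ adjacent in $H$. This defines $H$.

For (a), start at $D$, perform $\sigma$ in reverse, exchange the labels of $f$ and $f'$ by the five flips~\eqref{eq:pentagon}, and perform $\sigma$. These at most $6n^2+5$ flips exchange the labels of $g$ and $g'$ and restore all the others. The construction takes polynomial time, since the pentagons can be found by trying all $5$-tuples of points and each $T$ can be built greedily.

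For (b), define a \emph{descent} from an edge $e$ to be a sequence of edges $e=e_0,e_1,\dots,e_k$, with $k\ge 0$, in which each $e_{i+1}$ is a successor of $e_i$ and $e_k\in D$. When a triangulation is taken to $D$ by descending flips, every label follows a descent. Since every edge lies in some triangulation, every edge has a descent. We claim that
\begin{quote}
\emph{all descents from $e$ end in the same component of $H$,}
\end{quote}
and we denote this component by $C(e)$.

The proof is by induction on the rank of $e$. If $e\in D$, then $e$ has no successor and the only descent is the trivial one. Otherwise every descent from $e$ begins with a step to a successor $f$ and, by induction, ends in $C(f)$. So we must show that $C(f)=C(f')$ for any two successors $f,f'$ of $e$. By Lemma~\ref{lem:chain} we may assume that $f$ and $f'$ are partners. But then the construction of $H$ provides descents from $f$ and from $f'$ that end at adjacent vertices of $H$. Hence $C(f)=C(f')$, which proves the claim.

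If $f$ is a successor of $e$, then putting $e$ in front of a descent from $f$ shows that $C(e)=C(f)$. Thus $C$ agrees on neighbours in the quadrilateral graph, and is constant on each orbit. For $g\in D$, the component $C(g)$ is the one containing $g$, and (b) follows.
\end{proof}

As a side remark, we also recover the result of~\cite{LMW} that two edges of a triangulation in the same orbit admit a single elementary swap, with $O(n^3)$ flips instead of $O(n^6)$. Flip to $D$, move one of the two labels along a path of $H$ until it is adjacent to the other, and reverse the corresponding sequence $\sigma$. After these $O(n^3)$ flips the two labels are on the diagonals of a pentagon, where we exchange them before retracing our steps.

\section{Proofs of Properties of Descending Flips}
\label{sec:geometry}

Both proofs use the following observation. If a simple polygon with vertices in $P$ lies in a closed half-plane whose boundary passes through a vertex $v$, then its angle at $v$ is less than $\pi$. In particular, this applies to the rightmost vertex.

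\begin{proof}[Proof of Lemma~\ref{lem:descend}]
The ranks of the edges of a triangulation sum to at most $3n^2$, and each descending flip lowers this sum. It therefore suffices to show that every triangulation $T\not\subseteq D$ has a descending flip. The process then stops at a triangulation contained in the non-crossing set $D$, and by maximality this triangulation equals $D$.

Since $T\not\subseteq D$, some edge of $T$ is crossed by an edge $h$ of smaller rank. Let $p$ be the rightmost of all endpoints of edges of $T$ that cross $h$. Then $p$ is also to the right of both ends of $h$. Among the edges $pq$ of $T$ that cross $h$, choose one with $q$ farthest from the line through $h$. Let $K$ be the closed half-plane that contains $h$ and is bounded by the parallel to $h$ through $q$. Note that $p\in K$ and that $q$ is to the left of $p$.

The edge $pq$ is crossed, so it is not a convex hull edge, and it lies in two triangles $pqc$ and $pqd$ of $T$. As $h$ enters the empty triangle $pqc$, it either ends at $c$, or crosses $qc$, or crosses $pc$. In all three cases $c$ is to the left of $p$, by the choice of $p$. In all three cases we also have $c\in K$: in the first, $c$ is on $h$; in the second, $c$ is on the same side of the line through $h$ as $p$; and in the third, this follows from the choice of $q$. The same holds for $d$.

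The quadrilateral $pcqd$ thus has $p$ as its rightmost vertex and lies in $K$, so its angles at $p$ and $q$ are less than $\pi$. Its other two angles are angles of triangles. Hence it is convex, and flipping $pq$ to $cd$ is a descending flip.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\coordinate (a) at (0,0);
\coordinate (p) at (4,0);
\coordinate (c) at (1,2);
\coordinate (cc) at (2.9,1.7);
\coordinate (d) at (2,-1.3);
\fill[gray!20] (p) -- (cc) -- (c) -- cycle;
\draw[dotted] (c) -- (1.35,2.7);
\draw[dotted] (p) -- (4,2.7);
\draw (p) -- (cc) -- (c) -- (a) -- (d) -- cycle;
\draw (p) -- (c);
\draw[dashed] (a) -- (p);
\draw[very thick] (c) -- (d) -- (cc);
\foreach \v in {a,p,c,cc,d} {\fill (\v) circle (1.8pt);}
\node[left] at (a) {$a$};
\node[right] at (p) {$p$};
\node[above left] at (c) {$c$};
\node[above right] at (cc) {$c'$};
\node[below] at (d) {$d$};
\node[above] at (0.8,0) {$e$};
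\end{tikzpicture}
\caption{Attaching the shaded triangle to the quadrilateral $pcad$ shows that the successors $cd$ and $c'd$ of $e=pa$ are partners.}
\label{fig:chain}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Write $e=pa$, where $p$ is the right endpoint, and let $L$ be the set of points of $P$ to the left of $p$. The successors of $e$ are the edges $cd$ with $c,d\in L$ such that $pcad$ is an empty convex quadrilateral. We take $c$ to be above the line $pa$ and $d$ below it. Assuming that $e$ has a successor, let $c_0$ be the point $x\in L$ above this line that minimizes the angle $\angle pax$, and define $d_0$ in the same way below the line. We will join every successor $cd$ to $c_0d_0$.

Suppose that $c\ne c_0$, and consider the open wedge between the rays $ap$ and $ac$. It contains a point of $L$, namely $c_0$. Since the triangle $pac$ is empty, the line $pc$ separates $a$ from all points of $L$ in the wedge. Let $c'$ be one of these points that is nearest to the line $pc$; see Figure~\ref{fig:chain}. The triangle $pc'c$ is empty, because a point of $P$ inside it would belong to $L$, lie in the wedge, and be nearer to the line $pc$.

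Attaching this triangle to $pcad$ along $pc$ gives an empty pentagon $pc'cad$. Its angles at $c'$, $a$ and $d$ are angles of the triangle or of the quadrilateral. Its angle at $p$ is less than $\pi$ because $p$ is rightmost. Its angle at $c$ is less than $\pi$ because $c'$, $p$ and $d$ are all on the same side of the line $ac$. So the pentagon is convex, and $cd$ and $c'd$ are partners. Moreover, $pc'ad$ is an empty convex quadrilateral, so $c'd$ is a successor of $e$.

Since $\angle pac'<\angle pac$, repeating this step leads from $cd$ to $c_0d$. The same argument below the line then leads from $c_0d$ to $c_0d_0$.
\end{proof}

\section{Conclusions}

We have derived the Orbit Theorem from two elementary facts about descending flips, and shown that every component of the labelled flip graph has diameter $O(n^4)$. This makes progress on the first open problem of~\cite{LMW}. Two questions remain.

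\begin{enumerate}
\item Can the bound be lowered to $O(n^3)$, matching the example in~\cite{BLPV}? Our sequence returns to $D$ after each of its $O(n^2)$ exchanges, so one might try to perform many exchanges on a single trip.

\item How quickly can a suitable graph $H$ be computed? We have made no attempt to be efficient: our construction treats every pair of partners, although a spanning forest of $H$, which is all that the algorithm uses, comes from fewer than $3n$ such pairs.
\end{enumerate}

\end{document}
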